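\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\tauc}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bpart}{\bar\partial}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title[Lee classes on class VII surfaces]{Automorphic plurisubharmonic functions and Lee classes of class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Apostolov and Dloussky that the Lee classes of the locally conformally symplectic forms taming a class VII surface fill an open interval, except on blown-up Inoue--Bombieri surfaces, where there is only one. The interval is obtained by taking positive parts, powers and limits of automorphic PSH functions on the cyclic cover. The exceptional surfaces are recognized by a Galois conjugation. We also recover the description of the Lee classes of the known surfaces, and find the exact endpoint of the interval on the hyperbolic Kato surfaces.
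\end{abstract}

\maketitle

\section{Introduction}

A compact complex surface $S$ belongs to the class VII if $b_1(S)=1$ and its Kodaira dimension is $-\infty$. Such a surface is not K\"ahler, and no symplectic form tames its complex structure. A substitute is provided by the \emph{taming locally conformally symplectic} (LCS) forms. These are the real $2$-forms $\omega$ with
\[ \omega^{1,1}>0, \qquad d\omega=\alpha\wedge\omega \]
for a closed $1$-form $\alpha$, the \emph{Lee form}. The classes $[\alpha]$ which occur form a subset $\tauc(S)$ of the line $H^1_{dR}(S,\R)$. This line is ordered by the Gauduchon degree of the associated flat line bundles.

\smallskip
Apostolov and Dloussky studied $\tauc(S)$ in three papers. In \cite{lcs} they showed, by following a principal eigenvalue, that it is a non-empty subset of $(-\infty,0)$. In \cite{lcs1} they combined a deformation argument with a theorem of Brunella \cite{Brunella13} to show that it is open unless $S$ is a blown-up Inoue--Bombieri surface. In \cite{AD} they proved that it is connected. The outcome is the following.

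\begin{thm}[{\cite[Theorem~1.1]{AD}}]\label{thm:structure}
For a surface $S$ of class {\rm VII}, one of the following holds:
\begin{enumerate}
\item[\rm (a)] $\tauc(S)$ is a non-empty open interval $(d_0,b_0)\subseteq(-\infty,0)$, where $d_0=-\infty$ is allowed;
\item[\rm (b)] $\tauc(S)$ is a single point of $(-\infty,0)$, and the minimal model of $S$ is an Inoue--Bombieri surface.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof, which quotes no result of these four papers. As in \cite{AD}, we start from the duality of Sullivan \cite{sullivan} and Harvey--Lawson \cite{HL}, adapted to twisted forms by Otiman \cite{otiman}. It says that a class is excluded from $\tauc(S)$ by a plurisubharmonic (PSH) function $u$ on the cyclic cover of $S$ which the deck transformation multiplies by a given constant. The technical core of \cite{AD} (Propositions~3.7 and 3.8 there) determines the sign of $u$ by solving an auxiliary elliptic equation, and compares it with $\tauc(S)$ through curvature-type identities for Gauduchon metrics.

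Our observation is that the sign of $u$ need not be determined: \emph{either $u\le 0$, or $\max(u,0)$ is a non-zero PSH function with the same multiplier}. Taking powers of functions of constant sign, as in \cite[Remark~3.12]{AD}, then shows that the multipliers which occur form two intervals. These are closed by the compactness of families of PSH functions. If they are disjoint, $\tauc(S)$ is the gap between them. If they meet, the maximum principle produces a positive pluriharmonic function and $\tauc(S)$ is a point. Non-emptiness, openness and connectedness are thus proved together.

In the last case one could conclude by \cite{Brunella13}, whose proof analyses the singularities of a foliation and the uniformisation of its leaves. We give a short argument instead. It keeps Brunella's first step, the density of the leaves in a level set, and then applies an automorphism of the field $\C$ to the periods. Galois conjugation of local systems on class VII surfaces goes back to Bogomolov's work on the case $b_2=0$, see \cite{BBK}.

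\smallskip
On the known surfaces the same method gives \cite[Theorem~1.3]{AD}, with an exact endpoint.

\begin{thm}\label{thm:known}
Let $S$ be a surface of class {\rm VII} with minimal model $S_0$.
\begin{enumerate}
\item[\rm (a)] If $S_0$ is an Inoue--Bombieri surface, $\tauc(S)$ is a point of $(-\infty,0)$.
\item[\rm (b)] If $S_0$ is a Hopf surface or an Enoki surface, $\tauc(S)=(-\infty,0)$.
\item[\rm (c)] If $S_0$ is a hyperbolic Kato surface, $\tauc(S)=(-\infty,b)$ with $b<0$. The flat bundle of $b$ has multiplier $\rho>1$, where $\rho$ is the number attached in Section~\ref{s:examples} to the contracting germ of $S_0$.
\end{enumerate}
\end{thm}

That this $b$ is an upper bound is shown in \cite[Section~4.3]{AD}. Its optimality was asked there and conjectured in \cite[Conjecture~1.1]{D24}. A proof that every minimal class VII surface with $b_2>0$ is a Kato surface has recently been announced \cite{OpenAI,Li}. It would make the list in Theorem~\ref{thm:known} exhaustive, but it is not used here.

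\smallskip
Section~\ref{s:forms} lists the classical results we rely on and rewrites the problem on the cyclic cover. Section~\ref{s:key} contains the main argument. Section~\ref{s:inoue} identifies the exceptional surfaces and completes the proof of Theorem~\ref{thm:structure}. Theorem~\ref{thm:known} is proved in Section~\ref{s:examples}.

\section{Automorphic forms and currents}\label{s:forms}

Throughout, $S$ is a surface of class VII, $S_0$ is its minimal model, and $d^c=i(\bpart-\partial)$. PSH functions are not identically $-\infty$.

\subsection{Classical results}
We use the following facts.

\begin{enumerate}
\item[(A)] \cite{bpv} We have $h^{1,0}(S)=0$, $\chi(\mathcal O_S)=0$ and $K_S^2=-b_2(S)$, and the intersection form is negative definite. If $b_2(S_0)>0$, then $S$ has algebraic dimension zero and contains only finitely many irreducible curves.

\item[(B)] (Bogomolov's theorem, see \cite{LYZ,andrei}.) If $b_2(S_0)=0$, then $S_0$ is a Hopf or an Inoue--Bombieri surface.

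A Hopf surface is a quotient of $\C^2\setminus\{0\}$. Its fundamental group has a subgroup of finite index generated by an automorphism $\Phi$ of $\C^2$ with $\Phi(0)=0$ and $\Phi^n\to0$ locally uniformly \cite{kodaira}.

An Inoue--Bombieri surface contains no curves and is a quotient of $\{(w,z)\in\C^2: y:={\rm Im}\,w>0\}$. The group multiplies $y$ by a non-trivial positive character, and preserves the volume form $y^{-m}|dw\wedge dz|^2$ for $m=1$ or $m=2$ \cite{inoue}.

\item[(C)] \cite{gauduchon} Every positive definite $(1,1)$-form on $S$ is conformal to a \emph{Gauduchon form} $F$, that is, one with $dd^cF=0$. For such an $F$, every real $4$-form of integral zero equals $dd^c\varphi\wedge F$ for some function $\varphi$.

\item[(D)] \cite[Theorems~3.2.12 and 3.2.13]{hormander} Let $v_j$ be PSH functions on a connected complex manifold, locally uniformly bounded above, with $\sup_Kv_j=c$ for a fixed compact set $K$. Then a subsequence converges in $L^1_{loc}$ to a PSH function $v$ with $\sup_Kv\ge c$.

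\item[(E)] \cite{harvey,demailly} On a surface, PSH functions and closed positive $(1,1)$-currents extend uniquely across isolated points. A closed positive $(1,1)$-current supported on a curve is a linear combination of the currents of integration on its components.
\end{enumerate}

\subsection{Weights}
Let $\hat S\to S$ be the infinite cyclic cover defined by $H_1(S,\Z)/{\rm torsion}\cong\Z$, and let $\gamma$ generate its deck group. Choose a smooth function $f:\hat S\to\R$ with $f\circ\gamma=f+1$. It is proper, it is unique up to adding a function on $S$, and $[df]$ spans $H^1_{dR}(S,\R)$. By (E) and Hartogs' theorem, $\hat S$ and $\hat S_0$ have the same PSH functions and the same holomorphic forms.

\begin{defn}
A function, form or current $\psi$ on $\hat S$ has \emph{weight} $s\in\C$ if $\gamma^*\psi=e^s\psi$. We write $\cL_s$ for the flat line bundle on $S$ whose sections are the functions of weight $s$, and call $e^s$ its multiplier. We put
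\[ I(S):=\{s\in\R : \hat S \text{ has a closed real $2$-form $\omega$ of weight $-s$ with } \omega^{1,1}>0\}. \]
\end{defn}

A form $\omega$ of weight $-s$ is closed exactly when the form $\omega'=e^{sf}\omega$ on $S$ satisfies $d\omega'=s\,df\wedge\omega'$. Hence
\begin{equation}\label{dictionary}
\tauc(S)=\{s[df] : s\in I(S)\}.
\end{equation}
The flat bundle associated with $s[df]$ is $\cL_s$, and its degree with respect to a Gauduchon form $F$ is $\frac{s}{2\pi}\int_Sdd^cf\wedge F$.

We recall why this integral is never zero (compare \cite{Teleman}). If it were, by (C) we could choose $f$ with $dd^cf\wedge F=0$. The exact form $d(d^cf)$ on $S$ would be anti-self-dual, hence zero, and $\partial f$ would be a non-zero holomorphic $1$-form on $S$, contrary to (A). As the Gauduchon forms make up a convex set, the sign of the integral does not depend on $F$. Replacing $(\gamma,f)$ by $(\gamma^{-1},-f)$ if necessary, we assume from now on that
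\begin{equation}\label{sign}
\int_S dd^cf\wedge F<0 \quad\text{for every Gauduchon form } F.
\end{equation}
Thus the class $s[df]$ is \emph{negative} when $s>0$.

The next two lemmas are essentially contained in \cite{lcs}. We include their proofs.

\begin{lem}\label{l:sign}
{\rm (a)} If $v$ is PSH on $\hat S$ and $v\circ\gamma=v+\kappa$, then $\kappa\le0$.

{\rm (b)} $I(S)\subset(0,\infty)$.
\end{lem}

\begin{proof}
(a) The function $v-\kappa f$ is defined on $S$. So for a Gauduchon form $F$ we have $0\le\int_Sdd^cv\wedge F=\kappa\int_Sdd^cf\wedge F$, and \eqref{sign} applies.

(b) Let $\omega$ be as in the definition of $I(S)$. We may assume that $F=e^{sf}\omega^{1,1}$ is Gauduchon: this follows from $d\omega=0$ if $s=0$, and is achieved by the choice of $f$ if $s\ne0$. Stokes' theorem for the $3$-form $e^{sf}d^cf\wedge\omega$ on $S$ gives
\[ s\int_S df\wedge d^cf\wedge F=-\int_S dd^cf\wedge F>0, \]
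so $s>0$.
\end{proof}

On an Inoue--Bombieri surface, the function $y$ descends to $\hat S_0$ and has a real weight $s_y\neq0$. Lemma~\ref{l:sign}(a), applied to $-\log y$, shows that $s_y>0$.

Since $c_1(\cL_s)=0$ and $\chi(\mathcal O_S)=0$, Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
h^1(\cL_s)=h^0(\cL_s)+h^0(K_S\otimes\cL_{-s}), \qquad s\in\C.
\end{equation}

\begin{lem}\label{l:vanishing}
{\rm (a)} If $b_2(S_0)>0$, then $H^0(S,K_S\otimes\cL_s)=0$ for all $s\in\C$.

{\rm (b)} If $S_0$ is not a Hopf surface, then $H^1(S,\cL_s)=0$ for all real $s>0$.
\end{lem}

\begin{proof}
(a) We may take $S=S_0$. The divisor $D$ of a non-zero section would satisfy $K_S\cdot D=K_S^2<0$, so $K_S\cdot C<0$ for some irreducible curve $C$. Then $C^2<0$ by (A), and by adjunction $C$ is a $(-1)$-curve. This contradicts minimality.

(b) We have $h^0(\cL_s)=0$ by Lemma~\ref{l:sign}(a), applied to the logarithm of the modulus of a section. By \eqref{RR}, (a) and (B), it remains to exclude a non-zero holomorphic form $g\,dw\wedge dz$ of weight $-s$ when $S_0$ is an Inoue--Bombieri surface. Here $g$ has no zeros, because $S_0$ has no curves, and $|g|^2y^m$ has weight $-2s$. So the pluriharmonic function $-\log|g|^2$ increases by $2s+ms_y>0$ under $\gamma$, against Lemma~\ref{l:sign}(a).
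\end{proof}

\section{Automorphic PSH functions and LCS structures}\label{s:key}

We begin with the duality statement, compare \cite{sullivan,HL,otiman} and \cite[Proposition~3.2]{AD}.

\begin{prop}\label{p:duality}
{\rm (a)} If $s\in\R\setminus I(S)$, there is a real $1$-current $R$ of weight $s$ such that $T=dR$ is a non-zero positive $(1,1)$-current.

{\rm (b)} Suppose that $S_0$ is not a Hopf surface and $s>0$. Then $s\in I(S)$ if and only if every PSH function of weight $s$ is pluriharmonic.
\end{prop}

\begin{proof}
(a) Consider the Fr\'echet space of real $2$-forms of weight $-s$. Its dual is the space of $2$-currents of weight $s$, under the pairing $\int_ST\wedge\omega$. The open convex cone $\{\omega^{1,1}>0\}$ misses the subspace of closed forms. By Hahn--Banach, some $T\ne0$ is non-negative on the cone and zero on the subspace. The cone is stable under adding real forms of type $(2,0)+(0,2)$, so $T$ is a positive current of type $(1,1)$. As $T$ annihilates all closed forms, it is exact, by Poincar\'e duality with coefficients in a flat bundle.

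(b) Let $\omega$ exhibit $s\in I(S)$, and let $u$ be PSH of weight $s$. Then $\int_Sdd^cu\wedge\omega^{1,1}=\int_Sd(d^cu\wedge\omega)=0$, so $dd^cu=0$.

If $s\notin I(S)$, take $T=dR$ from (a). Then $\bpart R^{0,1}=T^{0,2}=0$. By Lemma~\ref{l:vanishing}(b), $R^{0,1}=\bpart\varphi$ for a distribution $\varphi$ of weight $s$. Hence $T=\partial\bpart(\varphi-\bar\varphi)=dd^c\,{\rm Im}\,\varphi$. So ${\rm Im}\,\varphi$ is represented by a PSH function of weight $s$ which is not pluriharmonic.
\end{proof}

We are led to consider the two sets
\[ \Lambda_\pm:=\{s>0 : \text{there is a PSH function $u\not\equiv0$ of weight $s$ with } \pm u\ge0\}. \]
By the maximum principle, a function $u$ as in the definition of $\Lambda_-$ is strictly negative.

\begin{lem}\label{l:key}
{\rm (a)} If there is a non-zero PSH function of weight $s>0$, then $s\in\Lambda_-\cup\Lambda_+$.

{\rm (b)} $\Lambda_-=(0,p]$ and $\Lambda_+=[q,\infty)$, where $0\le p<\infty$ and $0<q\le\infty$. (The values $p=0$ and $q=\infty$ stand for empty sets.)
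\end{lem}

\begin{proof}
(a) Either $u\le0$, or $\max(u,0)$ is a non-zero PSH function of weight $s$.

(b) Let $u$ be PSH of weight $s$. If $u<0$ and $0<r<1$, then $-(-u)^r$ is PSH of weight $rs$. If $u\ge0$ and $r>1$, then $u^r$ is PSH of weight $rs$. So $\Lambda_-$ is an initial segment of $(0,\infty)$ and $\Lambda_+$ is a final one. To examine their endpoints, put $K=f^{-1}([0,1])$.

Let $s_j$ be a sequence in $\Lambda_-$, with functions $u_j$ normalized by $\sup_Ku_j=-1$. By (D), after passing to a subsequence, $u_j$ converges in $L^1_{loc}$ to a PSH function $u\le0$, and $u\le-1$ almost everywhere on $K$. Since $u_j\le-e^{s_j}$ on $\gamma(K)$, this subsequence of $(s_j)$ is bounded. If $s_j\to s>0$, then $u$ has weight $s$. Thus $\Lambda_-$ is bounded, and closed in $(0,\infty)$.

Let $s_j\in\Lambda_+$ tend to $s\in[0,\infty)$, with functions $u_j$ normalized by $\sup_Ku_j=1$. The PSH functions $v_j=(u_j-1)/s_j$ satisfy
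\[ \sup_{\gamma^n(K)}v_j=\frac{e^{ns_j}-1}{s_j}\quad(n\in\Z),\qquad v_j\circ\gamma=e^{s_j}v_j+\frac{e^{s_j}-1}{s_j}. \]
By (D), a subsequence converges to a PSH function $v$ with $\sup_Kv\ge0$. If $s=0$, then $v\circ\gamma=v+1$, which Lemma~\ref{l:sign}(a) forbids. So $s>0$, and $1+sv=\lim u_j$ is a non-zero, non-negative PSH function of weight $s$. Thus $\Lambda_+$ is closed in $[0,\infty)$.
\end{proof}

\begin{prop}\label{p:dichotomy}
Suppose that $S_0$ is not a Hopf surface.
\begin{enumerate}
\item[\rm (a)] If $p<q$, then $I(S)=(p,q)$.
\item[\rm (b)] If $p\ge q$, then $I(S)=\{q\}$, and $\hat S$ has a positive pluriharmonic function of weight $q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:sign}(b) only weights $s>0$ matter, and for these we use Proposition~\ref{p:duality}(b).

(a) For $s\in(p,q)$ the only PSH function of weight $s$ is zero, so $s\in I(S)$. For $s\in\Lambda_\pm$, the corresponding function $u$ is not pluriharmonic, since otherwise $-u$ would show that $s\in\Lambda_\mp$ as well. So $s\notin I(S)$.

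(b) There are non-zero PSH functions $h\ge0$ and $v<0$ of weight $q$. The quotient $h/|v|$ is upper semicontinuous on $S$, so it attains a maximum $M>0$. Then $h+Mv\le0$ is PSH and vanishes at some point, hence everywhere. Therefore $h=-Mv$ is positive and pluriharmonic.

If $u$ is any PSH function of weight $q$ and $M'=\max_S(u/h)$, the same argument applied to $u-M'h$ gives $u=M'h$. So $q\in I(S)$. For $r>0$, $r\ne1$, the function $(r-1)h^r$ has weight $rq$, and
\[ dd^c\big((r-1)h^r\big)=r(r-1)^2h^{r-2}\,dh\wedge d^ch \]
is non-negative and not identically zero. So $rq\notin I(S)$.
\end{proof}

On Hopf surfaces the groups $H^1(S,\cL_s)$ need not vanish, and we solve the equation $T=dd^cu$ on $\C^2$ instead. The result is known from explicit metrics, see \cite[Theorem~1.4]{lcs}.

\begin{prop}\label{p:hopf}
If $S_0$ is a Hopf surface, then $I(S)=(0,\infty)$.
\end{prop}

\begin{proof}
The contraction $\Phi$ of (B) acts on $\hat S_0$ as $\gamma^k$ for some $k\neq0$. By Lemma~\ref{l:sign}(b), it suffices to show that $I(S)$ contains the half-line $\{s: ks>0\}$. Suppose that $c:=e^{ks}>1$ and $s\notin I(S)$, and take $T$ from Proposition~\ref{p:duality}(a).

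Push $T$ down to $\hat S_0$, lift it to $\C^2\setminus\{0\}$, and extend it across $0$ by (E). We get a current $dd^cu$ on $\C^2$, with $u$ PSH and $\psi=u\circ\Phi-cu$ pluriharmonic. The series in
\[ v:=u+\sum_{n\ge0}c^{-n-1}\,\psi\circ\Phi^n \]
converges locally uniformly, so $dd^cv=dd^cu$, and $v\circ\Phi=cv$. Letting $n\to\infty$ in $v=c^{-n}v\circ\Phi^n$ gives $v\le0$. By Liouville's theorem $v$ is constant.

Hence $T$ is supported on the exceptional curves $E_i$ of $\hat S\to\hat S_0$, and $T=\sum c_i[E_i]$ by (E). As $T$ is exact, $\sum_ic_i\,E_i\cdot E_j=0$ for every $j$. The intersection matrix of each connected component of $\bigcup E_i$ is negative definite, so $T=0$, a contradiction.
\end{proof}

\section{Characterization of the Inoue--Bombieri surfaces}\label{s:inoue}

The following is the part of Brunella's theorem \cite{Brunella13} that we need.

\begin{prop}\label{p:inoue}
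If $\hat S$ has a positive pluriharmonic function $h$ of weight $q>0$, then $b_2(S_0)=0$.
\end{prop}

\begin{proof}
Suppose that $b_2(S_0)>0$. The form $\partial h=\frac12(dh+i\,d^ch)$ is closed and holomorphic.

\smallskip
\emph{Step 1: a level set with dense leaves.} The map $h:\hat S\to(0,\infty)$ is proper and onto, since $\log h-qf$ is bounded. By (A), $\hat S$ contains only countably many irreducible compact curves, and $h$ is constant on each. By Sard's theorem, some regular level of $h$ contains none of them. Let $N$ be a component of this level.

On the closed $3$-manifold $N$, the closed form $d^ch$ has no zeros. It defines a foliation by complex curves tangent to $\ker\partial h$, and no leaf is compact. If its group of periods $\Gamma\subset\R$ were discrete, the leaves would be the components of the fibres of a submersion $N\to\R/\Gamma$. So the finitely generated group $\Gamma$ is dense. Consequently every leaf is dense in $N$, and \emph{$\partial h$ has two non-zero periods on $\hat S$ whose ratio $r$ is irrational}.

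\smallskip
\emph{Step 2: a closed holomorphic $1$-form $\theta$ of any weight is a constant multiple of $\partial h$.} By Lemma~\ref{l:vanishing}(a), $\theta\wedge\partial h=0$. So $\theta=g\,\partial h$ with $g$ meromorphic, and $dg\wedge\partial h=0$. Choose $x\in N$ where $g$ is holomorphic. Then $g$ is constant along the leaf through $x$. If $g$ were not constant on $\hat S$, this leaf, and by density the $3$-manifold $N$, would lie in the complex curve $\{g=g(x)\}$. This is absurd.

\smallskip
\emph{Step 3: $H^1(S,\cL_s)=0$ for all $s\in\C$ with $e^s\neq1$.} If $g$ is a holomorphic function of weight $s$, then $dg$ is a constant multiple of $\partial h$ by Step 2. As $\partial h$ is not exact, $g$ is constant, hence zero. Now apply \eqref{RR} and Lemma~\ref{l:vanishing}(a).

\smallskip
\emph{Step 4: conjugation.} Since $r\notin\Q$, there is a field automorphism $\sigma$ of $\C$ with $\sigma(r)\ne r$. Integration of $\partial h$ defines a $1$-cocycle $\xi$ on $\hat S$ with $\gamma^*\xi=e^q\xi$. Then $\sigma\circ\xi$ is a cocycle which $\gamma^*$ multiplies by $\sigma(e^q)$. Write $\sigma(e^q)=e^s$, so that $e^s\neq1$. By de Rham's theorem with local coefficients, $\sigma\circ\xi$ is represented by a closed $1$-form $\phi$ of weight $s$.

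By Step 3, $\phi^{0,1}=\bpart g$ for a smooth function $g$ of weight $s$. The form $\phi-dg$ is closed and of type $(1,0)$, hence holomorphic. By Step 2 it is a constant multiple of $\partial h$. So on $1$-cycles of $\hat S$ the cocycle $\sigma\circ\xi$ is a constant multiple of $\xi$. This gives $\sigma(r)=r$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
We use \eqref{dictionary} and \eqref{sign}. If $S_0$ is a Hopf surface, alternative (a) holds by Proposition~\ref{p:hopf}. Otherwise Proposition~\ref{p:dichotomy} applies. If $p<q$, we get (a). If $p\ge q$, then $\tauc(S)$ is a single negative class and $b_2(S_0)=0$ by Proposition~\ref{p:inoue}. By (B), $S_0$ is then an Inoue--Bombieri surface.
\end{proof}

\section{Examples}\label{s:examples}

It remains to compute $p$ and $q$ for the Kato surfaces. We recall their description from \cite{K77,D84}. A Kato surface $S_0$ comes with a holomorphic map $\Phi:B\to B$ of the unit ball of $\C^2$, which fixes $0$, has relatively compact image, and is injective outside the curve $\Phi^{-1}(0)$. There are a generator $\gamma'$ of the deck group, an open set $W\subset\hat S_0$ with $\gamma'(W)\subset W$ which meets every orbit, and a holomorphic map $\pi:W\to B$ which is biholomorphic over $B\setminus\{0\}$ and satisfies $\pi\circ\gamma'=\Phi\circ\pi$.

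By (E), a PSH function $u$ on $\hat S_0$ with $u\circ\gamma'=cu+\kappa$, where $c>0$, induces a PSH germ $v$ at $0$ with $v\circ\Phi=cv+\kappa$. Conversely, such a germ pulls back by $\pi$, and extends to $\hat S_0$ by the functional equation. For $\kappa=0$ this correspondence preserves signs.

In suitable coordinates at $0$, the germ $\Phi$ has one of the following forms \cite{DK98,Fav00,Dl88}, where $\lambda\ne0$, $m\geq 1$ and $P$ is a polynomial.
\begin{enumerate}
\item[(i)] Enoki surfaces: $\Phi=(\lambda z_1z_2^m+P(z_2),\,tz_2)$ with $0<|t|<1$. We put $\rho=1$ and $G=\log|z_2|$.
\item[(ii)] Intermediate surfaces: $\Phi=(\lambda z_1z_2^m+P(z_2),\,z_2^k)$ with $k\ge2$. We put $\rho=k$ and $G=\log|z_2|$.
\item[(iii)] Inoue--Hirzebruch surfaces: $\Phi=(z_1^{a_{11}}z_2^{a_{12}},z_1^{a_{21}}z_2^{a_{22}})$. The matrix $(a_{ij})\in{\rm GL}(2,\Z)$ has non-negative entries, and an eigenvalue $\rho>1$ with a positive left eigenvector $(\xi_1,\xi_2)$. We put $G=\xi_1\log|z_1|+\xi_2\log|z_2|$.
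\end{enumerate}
The surfaces in (ii) and (iii) are the \emph{hyperbolic} Kato surfaces, and the functions $G$ are those of \cite[Section~4.3]{AD}. We have $G\circ\Phi=G+\log|t|$ in case (i), and $G\circ\Phi=\rho\,G$ otherwise. So one of the PSH germs $G$ and $-\log(-G)$ decreases by a positive constant under $\Phi$. By Lemma~\ref{l:sign}(a), $\gamma'=\gamma$.

The next lemma uses a volume estimate of a kind familiar in complex dynamics, see for instance \cite{FJ}. It relies on Skoda's theorem \cite{skoda}: if $v$ is PSH near a compact set $Q$, then $e^{-\varepsilon v}\in L^1(Q)$ for small $\varepsilon>0$.

\begin{lem}\label{l:germ}
Let $v\not\equiv0$ be a PSH germ at $0$ with $v\circ\Phi=cv$, where $c>1$. Then $v<0$ and $c\le\rho$.
\end{lem}

\begin{proof}
Choose a small closed polydisc $U$ around $0$ whose images $\Phi^n(U)$, $n\ge0$, stay in a compact subset $Q$ of the domain of $v$ and of the normal coordinates. Letting $n\to\infty$ in $v=c^{-n}v\circ\Phi^n$ gives $v\le0$ near $0$. By the maximum principle, after shrinking $U$, we have $v\le-\delta$ on $U$ for some $\delta>0$.

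In each of the three cases, $\Jac\Phi$ is a constant multiple of a monomial, which involves only $z_2$ in cases (i) and (ii). By the chain rule, $\log|\Jac\Phi^n|$ is a linear combination of $1$, $\log|z_1|$ and $\log|z_2|$ with coefficients $O(n^2\rho^n)$. Since $\Phi^n$ is injective outside a curve, a change of variables and Jensen's inequality give
\[ \infty>\int_Qe^{-\varepsilon v}\ \ge\ \int_Ue^{-\varepsilon c^nv}\,|\Jac\Phi^n|^2\ \ge\ {\rm vol}(U)\exp\big(\varepsilon\delta c^n-Cn^2\rho^n\big) \]
for all $n\ge1$, with $\varepsilon$ and $C$ independent of $n$. Hence $c\le\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:known}]
On an Inoue--Bombieri surface, the functions $\pm y$ show that $s_y\in\Lambda_-\cap\Lambda_+$. So $I(S)$ is a point by Proposition~\ref{p:dichotomy}(b). Hopf surfaces are covered by Proposition~\ref{p:hopf}.

Let $S_0$ be a Kato surface. Lemma~\ref{l:germ} gives $q=\infty$ and $p\le\log\rho$. If $\rho>1$, the negative germ $G$ shows that $\log\rho\in\Lambda_-$. So $p=\log\rho$ in all cases, and $I(S)=(\log\rho,\infty)$ by Proposition~\ref{p:dichotomy}(a). By \eqref{dictionary} and \eqref{sign}, $\tauc(S)=(-\infty,b)$ with $b=(\log\rho)[df]$. This class is zero for Enoki surfaces and negative for hyperbolic Kato surfaces.
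\end{proof}

\end{document}
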